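# The Null Distribution of the NIST Discrete Fourier Transform Test: An Optimal Error Bound and Further Corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Discrete Fourier Transform (DFT) test of the NIST suite counts the Fourier peaks of an $n$-bit sequence that lie below a threshold. Its variance $npq/4$ is due to Kim, Umeno and Hasegawa. Later work refined this constant by simulation or under a modelling assumption. For independent fair bits and even $n$, we prove that the count is within Kolmogorov distance $O(n^{-1/2})$ of the normal law with variance $n(pq-q^2\ln^2q)/2$, and that this order is optimal. We then correct the mean, the asymmetry and the discreteness of the statistic. The resulting P-value is uniform up to $O(n^{-1+\eta})$ for every $\eta>0$.

**Keywords:** Statistical Test, Discrete Fourier Transform, Berry–Esseen Bound, Edgeworth Expansion

## 1 Introduction

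Random bit generators for cryptography are commonly evaluated with the NIST statistical test suite [1]. Each test converts a sequence into a P-value by means of a reference distribution, and the P-values of many sequences are then examined together. A small error in the reference distribution can therefore cause a good generator to be rejected.

Kim, Umeno and Hasegawa [2] found such errors in the DFT test. They corrected its threshold and changed its variance from $npq/2$ to $npq/4$. Pareschi, Rovatti and Setti [3] obtained $npq/3.8$ experimentally. Iwasaki [4], developing an explanation by Yamamoto and Kaneko based on Parseval's identity, derived $npq/3.7903$. He assumes that the squared peak heights are uniformly distributed on a simplex, which is not true for bits. Okada and Umeno [5] proposed a different test, and Haramoto [6] studied how the remaining error limits the number of sequences.

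Limit theorems for non-linear functionals of the periodogram are known in time series analysis [7,8]. The Edgeworth method used there needs a smooth functional or a smooth input distribution (see the discussion in [9]). The DFT test has neither, and we know of no published rate of convergence for its statistic. The constant 3.7903 is Iwasaki's. Our contributions are the optimal error bound for actual bits and the next term of the approximation.

Section 2 states the results and reduces them to two estimates of a characteristic function. Sections 3 and 4 prove these estimates. Section 5 derives the corrections.

### 1.1 The DFT test

Let $n=2m$. Fix $t>0$, and put $q=e^{-t}$ and $p=1-q$. NIST uses $t=\ln20$. The present test is as follows.

1. Convert the bits to signs $x_0,\dots,x_{n-1}$ and compute $S_j=\sum_l x_le^{2\pi ijl/n}$.
2. Count $N_1=\#\{0\le j<m:|S_j|^2<tn\}$.
3. Compute $d=(N_1-np/2)/\sqrt{npq/4}$.
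4. Compute the P-value $\operatorname{erfc}(|d|/\sqrt2)$.

At the second level, the suite examines the success rate and the ten-bin histogram of the P-values. Unless stated otherwise, the $x_l$ are independent fair signs.

## 2 Results for the DFT Test

Let $X$ be exponential with mean 1, and put
$$Y=\mathbf 1\{X<t\}+tq(X-1),\qquad \psi(\theta)=\mathbb Ee^{i\theta Y}.$$
The mean of $Y$ is $p$. Its variance and third cumulant are
$$\tau^2=pq-t^2q^2>0,\qquad \kappa=(p-q)(3t^2q^2-pq)-(3t-2)t^3q^3 .$$
Put $\mu=qt(t-2)/4$, and let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *There is $C=C(t)$ such that for all even $n$,*
$$\sup_w\left|\mathbb P\left(\frac{N_1-np/2}{\tau\sqrt{n/2}}\le w\right)-\Phi(w)\right|\le\frac C{\sqrt n}.$$
*The left side is at least $(1+o(1))/(2\tau\sqrt{\pi n})$.*

For $Q\ge4$, let $\mathcal J$ be the set of $1\le j<m$ such that both $j$ and $m-j$ have additive order greater than $Q$ modulo $n$. Put
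$$M=|\mathcal J|=m-O(Q^2),\qquad N^*=\#\{j\in\mathcal J:|S_j|^2<tn\}.$$

**Theorem 2.** *Take $Q=\ln n$. Let $\zeta$ be independent of the bits and normal with mean 0 and standard deviation $\ln n$. Define*
$$V=M\tau^2+\ln^2n,\quad \gamma=\frac{M\kappa}{V^{3/2}},\quad W=\frac{N^*+\zeta-Mp-\mu}{\sqrt V},\quad d^*=W-\frac\gamma6(W^2-1).$$
*For every $\eta>0$, as $n\to\infty$ through even values,*
$$\sup_w|\mathbb P(d^*\le w)-\Phi(w)|=O(n^{-1+\eta}).$$

### 2.1 The characteristic function

Let $\varphi(\theta)=\mathbb Ee^{i\theta N^*}$. Fix $0<\varepsilon\le1/100$, and assume $Q_0(\varepsilon)\le Q\le\ln n$, where $Q_0(\varepsilon)$ is a sufficiently large constant. Both theorems follow from two estimates.

**Proposition 1.** *There is $\theta_0>0$ such that $\varphi(\theta)=O(n^{-3})$ for $n^{-1/2+\varepsilon/8}\le|\theta|\le\theta_0$.*

**Proposition 2.** *There is an absolute constant $C_0$ such that, for $|\theta|\le n^{-1/2+\varepsilon/8}$,*
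$$\varphi(\theta)=e^{i\theta\mu}\psi(\theta)^M+O(n^{-1+C_0\varepsilon}).$$

Below, $n$ is large, and the constants $c,C>0$ may depend on $t$ and $\varepsilon$. *Negligible* means $O(n^{-A})$ for every $A$. The letters $g,g'$ denote independent standard normal vectors of the appropriate dimension.

### 2.2 The smoothing of the threshold

Regard $Z_j=\sqrt{2/n}\,S_j$ as a point of $\mathbb R^2$. The map $x\mapsto(Z_j)_{j\in\mathcal J}$ has orthonormal rows. For a function $v$ on $\mathbb R^2$, write
$$[v]=\sum_{j\in\mathcal J}v(Z_j).$$
Thus $N^*=[I]$, where $I$ is the indicator of the disc $|z|^2<2t$.

Fix a real radial Schwartz function $L$ with $\hat L=1$ on $|\xi|\le1$ and $\hat L=0$ on $|\xi|\ge2$. For $0<s\le1$, put $L_s(z)=s^{-2}L(z/s)$, $v^s=v*L_s$ and $f_s=I^s$. Put $f_0=I$.

Let $w_s(z)=(1+||z|-\sqrt{2t}|/s)^{-3}$. Fix a radial Schwartz probability density whose Fourier transform is supported in the unit disc. Rescale it by $s$ and convolve it with $w_s$ to obtain $\chi_s$. Since $w_s(z+h)\le(1+|h|/s)^3w_s(z)$, we have $cw_s\le\chi_s\le Cw_s$. Hence, for $0<\sigma\le s$,
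$$|I-f_s|+|f_\sigma-f_s|+\chi_\sigma+\chi_s*|L_\sigma|\le C\chi_s,\qquad \|\chi_s\|_1\le Cs. \tag{1}$$

The Fourier transform of a disc of radius $R$ is $O(R^{1/2}|\xi|^{-3/2})$. Writing $w_s$ as an integral of indicators of discs gives
$$|\hat I(\xi)|+|\hat\chi_s(\xi)|\le C(1+|\xi|)^{-3/2}. \tag{2}$$
Moreover, $\hat\chi_s$ is supported in $|\xi|\le1/s$.

### 2.3 The frequencies of large order

The next lemma uses differencing in the manner of Konyagin–Schlag [10] and Cook–Nguyen [11].

**Lemma 1.** *Fix $k$ and $A$, and let $Q$ be large enough in terms of them. Let $E\subset\mathcal J$ with $|E|\le k$, and let $\xi=(\xi_j)_{j\in E}$ satisfy $|\xi|\le n^A$. Define $y\in\mathbb R^n$ by $\langle y,x\rangle=\sum_{j\in E}\xi_j\cdot Z_j$. Then*
$$\sum_l\sin^2y_l\ge c\min(|\xi|^2,\sqrt n).$$

*Proof.* Write $\|v\|_\pi=\operatorname{dist}(v,\pi\mathbb Z^n)$. The sum is at least $c\|y\|_\pi^2$, and $|y|=|\xi|$. Put $\ell=\sqrt{n/(2k)}$. If $v$ has frequencies in $\pm E$ and $|v|\le\ell$, then $\|v\|_\infty\le1$, so $\|v\|_\pi=|v|$. We may therefore assume $|y|>\ell$.

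Let $\Delta_hv(l)=v(l+h)-v(l)$, with indices modulo $n$. This operator multiplies the norm of the $j$-th component by $2|\sin(\pi jh/n)|$. It also satisfies
$$\|\Delta_hv\|_\pi\le2\|v\|_\pi,\qquad|\Delta_{2h}v|\le2|\Delta_hv|.$$
By Dirichlet's theorem, for any integer $H$ there is $1\le h\le H^k$ such that each $jh/n$, $j\in E$, is within $1/H$ of an integer. If $Q\ge H^k$, none of them is an integer.

Let $i$ be the largest integer for which $v=\Delta_h^iy$ has norm greater than $\ell$. Each application of $\Delta_h$ contracts by a factor $2\pi/H$, so $2^i\le n^{1/4}$ if $H$ is a large constant. Some component $j$ of $v$ has norm at least $\ell/\sqrt k$. For some $e\ge0$, the number $2^ejh/n$ is at distance at least $1/4$ from the integers.

Hence there is a first $e\ge0$ with $|\Delta_{2^eh}v|\ge\ell/(2\sqrt k)$. This norm is at most $\ell$, by the choice of $i$ if $e=0$ and by the doubling inequality otherwise. Therefore $\ell/(2\sqrt k)\le2^{i+1}\|y\|_\pi$. ∎

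We use the lemma together with
$$|\mathbb Ee^{i\langle y,x\rangle}|\le\exp\Big(-\tfrac12\sum_l\sin^2y_l\Big).$$
Set $\delta=n^{-4}$. Fourier inversion, (1) and Lemma 1 with $k=1$ give $\mathbb E\chi_\delta(Z_j)\le C\delta$. Consequently, for $|\theta|\le1$,
$$\varphi(\theta)=\mathbb Ee^{i\theta[f_\delta]}+O(n^{-3}). \tag{3}$$

## 3 Decay of the Characteristic Function

In this section we prove Proposition 1. We treat the even and odd bits as two independent sources, as in two-source extraction [12]. We show that the smoothed count has exponentially small correlation with every product of bounded functions of the two sources. We then approximate the effect of the sharp threshold by a combination of such products with small total weight. This use of a correlation bound against an approximation is familiar from communication complexity [13].

### 3.1 The even and odd bits

For $1\le j<m/2$, put
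$$a_j=\sqrt{\tfrac2m}\sum_{l<m}x_{2l}e^{2\pi ijl/m},\qquad b_j=e^{2\pi ij/n}\sqrt{\tfrac2m}\sum_{l<m}x_{2l+1}e^{2\pi ijl/m}.$$
Then
$$Z_j=(a_j+b_j)/\sqrt2,\qquad \overline{Z_{m-j}}=(a_j-b_j)/\sqrt2. \tag{4}$$
For any index set $J$, the real matrix producing $(a_j)_{j\in J}$ has orthonormal rows and columns of equal length. The same holds for $(b_j)_{j\in J}$.

We use the geometric Brascamp–Lieb inequality [14, Proposition 2.8], following its use by Ball for sections of the cube [15]. In Gaussian form it says that if orthogonal projections $P_l$ and positive numbers $c_l$ satisfy $\sum c_lP_l=\mathrm{Id}$, then for nonnegative $F_l$,
$$\mathbb E\prod F_l(P_lg)^{c_l}\le\prod\big(\mathbb EF_l(P_lg)\big)^{c_l}.$$
Let $\gamma_s$ be the centred normal law with covariance $(1+s^2)\mathrm{Id}$.

**Lemma 2.** *Let $A$ be a $d\times m$ matrix with orthonormal rows, whose columns $A_l$ have squared length $\alpha=d/m$. Let $x$ be uniform on $\{\pm1\}^m$, let $0<s\le1$, and let $\varrho$ be the density of $Ax+sg$ with respect to $\gamma_s$. With $\omega=\alpha/s^2$,*
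$$\int\varrho^2\,d\gamma_s\le\big(1+C\min(\omega^2,\sqrt\omega)\big)^d.$$

*Proof.* Put $r=1/(1+s^2)$, and let $x'$ be an independent copy of $x$. Gaussian integration shows that the left side is the expectation of the Mehler kernel
$$(1-r^2)^{-d/2}\exp\Big(\frac{r|A(x+x')|^2}{4(1+r)}-\frac{r|A(x-x')|^2}{4(1-r)}\Big).$$
This kernel equals
$$\mathbb E_{g,g'}\exp\Big(\sqrt{r/2}\,\big(g\cdot A(x+x')+ig'\cdot A(x-x')\big)-\tfrac r2(|g|^2-|g'|^2)\Big).$$
Averaging over $x,x'$ gives $\mathbb E\prod_lF(\sqrt r\,g\cdot A_l,\sqrt r\,g'\cdot A_l)$, where
$$F(y,y')=\Lambda(y,y')e^{-(y^2-y'^2)/2},\qquad\Lambda=\tfrac12(\cosh\sqrt2y+\cos\sqrt2y')\ge0.$$
Apply Brascamp–Lieb in $\mathbb R^d\times\mathbb R^d$, with $c_l=\alpha$ and $P_l$ the projection onto the span of $(A_l,0)$ and $(0,A_l)$. The resulting bound is $\Xi^d$, where, for scalar $g,g'$,
$$\Xi=\mathbb EF(\sqrt{r\alpha}\,g,\sqrt{r\alpha}\,g')^{1/\alpha}=\frac1{2\pi r\alpha}\iint\Big(\Lambda e^{-(1+s^2/2)y^2-s^2y'^2/2}\Big)^{1/\alpha}dy\,dy'.$$

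Write $y'=\sqrt2\pi k+z$ with $k\in\mathbb Z$ and $|z|\le\pi/\sqrt2$. Since $\Lambda=\cosh^2(y/\sqrt2)-\sin^2(z/\sqrt2)$,
$$\Lambda e^{-y^2}\le\exp\Big(-\frac{y^2}2-\frac{\sin^2(z/\sqrt2)}{\cosh^2(y/\sqrt2)}\Big)\le e^{-c(y^2+z^2)}. \tag{5}$$
Thus strip $k$ contributes at most $Ce^{-2k^2/\omega}$. The strips $k\ne0$ contribute at most $C\min(\omega^2,\sqrt\omega)$ in total.

Near the origin,
$$\ln F=P(y,y')+O(|y|^6+|y'|^6),\qquad P=y^2y'^2/4-(y^4+y'^4)/24,$$
and $\mathbb EP(g,g')=0$. For small $\alpha$, on $g^2+g'^2\le\alpha^{-1/2}$ we have
$$F^{1/\alpha}=1+\alpha r^2P(g,g')+O\big(\alpha^2(1+g^8+g'^8)\big).$$
By (5), the rest of strip $0$ contributes $O(\alpha^2)$. So strip $0$ contributes $1+O(\alpha^2)$, and this also holds when $\alpha$ is bounded below. Finally, $\alpha^2\le\min(\omega^2,\sqrt\omega)$. ∎

Let $k$ be a bounded kernel on $\mathbb R^2\times\mathbb R^2$, acting on $L^2(\gamma_s)$. Let $k_0$ be its mean. Let $k_1$ be the larger of the $L^2$ norms of its two centred conditional means. Let $k_2$ be the operator norm of its compression to functions of mean zero.

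**Lemma 3.** *Let $K(a,b)=\mathbb Ek(a+sg,b+sg')$. Suppose $0<\beta\le cs^2$, $|k_0|\ge1/2$ and $k_2\le\beta/4$. Let $U$ and $U'$ be functions of the even and odd bits respectively, both bounded by 1. For every index set $\mathcal I\subset[1,m/2)$,*
$$\Big|\mathbb E\,UU'\prod_{j\in\mathcal I}K(a_j,b_j)\Big|\le Ce^{Cn\beta^3/s^4}\big(|k_0|+4k_1^2/\beta\big)^{|\mathcal I|}.$$

*Proof.* Let $\varrho_U$ be the density, with respect to $\gamma_s$, of the law of $(a_j+sg_j)_{j\in\mathcal I}$ weighted by $U$. Define $\varrho_{U'}$ likewise from the $b_j$. The expectation is the bilinear form $k^{\otimes\mathcal I}$ evaluated at these two densities.

Let $D$ act as $1$ on constants and as $\beta$ on functions of mean zero. The norm of $D^{-1/2}kD^{-1/2}$ is at most that of
$$\begin{pmatrix}|k_0|&k_1/\sqrt\beta\\k_1/\sqrt\beta&1/4\end{pmatrix},$$
which is at most $|k_0|+4k_1^2/\beta$. It remains to bound $\|(D^{1/2})^{\otimes\mathcal I}\varrho_U\|^2$.

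We have $D=\beta\,\mathrm{Id}+(1-\beta)\mathbb E$. Hence this squared norm is the mean squared norm of the marginal of $\varrho_U$ on a random set $J$, which contains each index independently with probability $\beta$. Since $|U|\le1$, that marginal is bounded pointwise by the unweighted one. By Lemma 2, its squared norm for $|J|=h$ is at most
$$\big(1+C\min(\omega^2,\omega)\big)^h,\qquad\omega=2h/(ms^2).$$
For $h\le4e\beta m$, this is at most $e^{Cn\beta^3/s^4}$. Each larger $h$ has probability at most $(e\beta m/h)^h$, so it contributes at most $(1/4+C\beta/s^2)^h\le2^{-h}$. The same argument applies to $U'$. ∎

### 3.2 The smoothed count

For a function $\Omega$ of the bits, let $\|\Omega\|_\otimes$ be the infimum of $\sum|c_i|$ over representations $\Omega=\sum c_iU_iU_i'$, with $U_i,U_i'$ as in Lemma 3. This norm is submultiplicative, and characters $e^{i\langle y,x\rangle}$ have norm at most 1. Fourier inversion and (2) give
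$$\|f_s(Z_j)\|_\otimes+\|\chi_s(Z_j)\|_\otimes\le Cs^{-1/2}. \tag{6}$$

**Lemma 4.** *For small $\theta>0$, $s=\theta^{1/15}$ and every $\Omega$,*
$$|\mathbb E\,\Omega e^{i\theta[f_s]}|\le C\|\Omega\|_\otimes e^{-cn\theta^2}.$$

*Proof.* By (4), $[f_s]=\sum_{j\in\mathcal I}u(a_j,b_j)$, where $\mathcal I=\mathcal J\cap[1,m/2)$ and
$$u(a,b)=f_s\big((a+b)/\sqrt2\big)+f_s\big((a-b)/\sqrt2\big).$$
Put $u_1(a)=\mathbb Eu(a,g)$ and $u_2(a,b)=u(a,b)-u_1(a)-u_1(b)+\mathbb Eu(g,g')$.

For small $s$ we have $\mathbb Eu_2(g,g')^2\ge c$. Indeed, this quantity converges to its value at $s=0$. If that value were zero, the integer-valued function $u$ would agree almost everywhere with a continuous function. It would then be almost everywhere constant, which is false.

The phases $e^{i\theta u_1}$ are absorbed into $U$ and $U'$. Replace $e^{i\theta u_2}$ by $K=1+i\theta u_2-\theta^2u_2^2/2$. The ratio of the two is a power series $1+O((\theta u_2)^3)$. Averaging the Fourier representation of $u$ shows that $u_2(a_j,b_j)$ also satisfies (6). The product of all the ratios therefore has norm at most $\exp(Cn\theta^3s^{-3/2})$.

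The functions $u_2$ and $u_2^2$ are bounded, and their spectra lie in a ball of radius $C/s$. On such functions, the inverse of Gaussian smoothing at scale $s$ is convolution with a kernel of bounded $L^1$ norm. Hence $K$ has the form required in Lemma 3. Both Gaussian conditional means of $u_2$ vanish, so
$$k_0=1-\tfrac12\theta^2\,\mathbb Eu_2(g,g')^2,\qquad k_1\le C\theta^2,\qquad k_2\le C\theta.$$
Take $\beta=C\theta$. The total exponent is at most $-cn\theta^2+Cn\theta^3s^{-4}$, and $\theta s^{-4}\to0$. ∎

### 3.3 The peaks near the threshold

**Lemma 5.** *Fix $B,\nu>0$. For small $\lambda>0$, $\lambda^{1/15}\le s\le\lambda^\nu$ and $0\le\sigma\le s$,*
$$\ln\mathbb E\exp\big(B\lambda|[f_\sigma-f_s]|\big)\le C+Cn\lambda^2s. \tag{7}$$
*Also, for every $0<\sigma\le1$,*
$$\mathbb P\Big([\chi_\sigma]>Cn\max(\sigma,n^{-1/2})^{1/2}\Big)\le Ce^{-n^{1/3}/2}. \tag{8}$$

*Proof.* We start with a single band. Let $v$ be real and radial, with $\hat v$ supported in $1/s\le|\xi|\le4/s$ and $|\hat v|\le s^{3/2}$. We claim that for $0<\lambda\le c\sqrt s$,
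$$\ln\mathbb Ee^{\lambda[v]}\le C+Cn\big(\lambda^2s+\lambda e^{-c/s^2}\big). \tag{9}$$
By Cauchy–Schwarz, it suffices to treat each of the two halves of $\mathcal J$ in (4). Since $\|v\|_\infty\le Cs^{-1/2}$, we have $e^{\lambda v}\le1+\lambda v+\lambda^2v^2$. Take $K$ to be the right side evaluated at $(a\pm b)/\sqrt2$.

Undoing the Gaussian smoothing gives $k=1+\lambda v_1+\lambda^2v_2$, evaluated at the same point. Here $|\hat v_1|\le Cs^{3/2}$, $\hat v_1$ vanishes for $|\xi|<1/s$, and $|\hat v_2|\le C\|v\|_2^2\le Cs$. Since $\gamma_s$ has bounded density, Plancherel's theorem gives
$$k_2\le C(\lambda s^{3/2}+\lambda^2s)\le C\lambda s^{3/2}.$$
Integrating against the Gaussian in Fourier space gives
$$|k_0-1|+k_1\le C(\lambda e^{-c/s^2}+\lambda^2s).$$
Apply Lemma 3 with $\beta=C\lambda s^{3/2}$. As $\beta^3/s^4\le C\lambda^3\sqrt s\le C\lambda^2s$, we obtain (9).

Now let $\sigma_*=\lambda^{6/5}$, $v\in\{I,\chi_{\sigma_*}\}$ and $\sigma_*\le\sigma\le s$. Telescope $v^\sigma-v^s$ over the scales $s_i=2^{-i}s$, stopping at $\sigma$. By (2), the $i$-th piece is a bounded multiple of a band function at scale $s_i$.

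Use Hölder's inequality with exponents $p_i=7\cdot2^{i/4}$. Estimate (9) applies, because $p_i\lambda/\sqrt{s_i}\le7\lambda\sigma_*^{-3/4}=7\lambda^{1/10}$. The exponentially small terms are absorbed because $s\le\lambda^\nu$. Summing gives
$$\ln\mathbb E\exp\big(\pm B\lambda[v^\sigma-v^s]\big)\le C+Cn\lambda^2s.$$
This proves (7) for $\sigma\ge\sigma_*$.

For $v=\chi_{\sigma_*}$ we have $v^{\sigma_*}=v$ and $|v^s|\le C\sigma_*/s^2\le C\lambda s$. Hence
$$\ln\mathbb E\exp\big(B\lambda[\chi_{\sigma_*}]\big)\le C+Cn\lambda^2s. \tag{10}$$
For $\sigma<\sigma_*$, (7) now follows from $|f_\sigma-f_{\sigma_*}|\le C\chi_{\sigma_*}$ and Cauchy–Schwarz.

For (8), we may assume $\sigma\ge n^{-1/2}$ by (1). We may also assume that $\sigma$ is small, since $[\chi_\sigma]\le Cn$. Use (10) with $\lambda=\sigma^{5/6}$ and $s=\lambda^{1/15}$. Its right side is $C+Cn\lambda\sigma^{8/9}$. Markov's inequality gives $\mathbb P([\chi_\sigma]>n\sqrt\sigma)\le Ce^{-n\sigma^{4/3}/2}$. ∎

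At the finest scales we need polynomial approximations that stay bounded even on atypical sequences. The square-root saving in the next lemma is the one known from approximation of the OR function [16]. Let $T_k$ be the Chebyshev polynomials.

**Lemma 6.** *Let $|\theta|\le1$, $R\ge1$ and $R^{-1/2}\le\eta\le1$. There is a polynomial*
$$\Pi(y)=\sum_{k\le4R\sqrt\eta}c_kT_k(1-2y/R),\qquad|c_k|\le C,$$
*such that $|\Pi|\le C$ on $[0,R]$, and $|\Pi(y)-e^{i\theta y}|\le C_AR^{-A}$ on $[0,\eta R]$ for every $A$.*

*Proof.* Put $h(\alpha)=\exp(i\theta R\sin^2(\alpha/2))$ and $D=2R\sqrt\eta$. Fix an even Schwartz function $\ell$ on $\mathbb R$ with $\hat\ell=1$ on $[-1,1]$ and $\hat\ell=0$ outside $[-2,2]$. Let $\ell_D(u)=D\ell(Du)$. Then $h*\ell_D$ is a bounded even trigonometric polynomial of degree at most $2D$. It defines $\Pi$ through $y=R\sin^2(\alpha/2)$.

Suppose $y\le\eta R$, and write $h(\alpha+u)=h(\alpha)e^{i\omega u}J(u)$ with $\omega=\frac12\theta R\sin\alpha$. Since $|\omega|\le D/2$, the function $e^{i\omega u}\ell_D(u)$ has integral 1, and all its higher moments vanish. Also $J(0)=1$ and $|J^{(k)}(u)|\le C_k(\sqrt R+R|u|)^k$. Taylor's formula bounds the error by
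$$C_k(\sqrt R/D+R/D^2)^k\le C_kR^{-k/4}.\qquad∎$$

### 3.4 The proof of Proposition 1

By symmetry, take $\theta>0$. Put $s=\theta^{1/15}$ and $\sigma_1=\max(\theta^{100},\delta)$. Decompose
$$[f_\delta]=[f_s]+[f_{\sigma_1}-f_s]+[f_\delta-f_{\sigma_1}].$$

*The last term.* We construct $\Omega_1$ with
$$|\Omega_1|\le n^C,\qquad\|\Omega_1\|_\otimes\le e^{Cn\theta^3},\qquad\mathbb E\big|\Omega_1-e^{i\theta[f_\delta-f_{\sigma_1}]}\big|\le Cn^{-3}. \tag{11}$$
If $\sigma_1=\delta$, take $\Omega_1=1$. Otherwise $\theta>n^{-1/25}$. Telescope from $\sigma_1$ to $\delta$ in $O(\ln n)$ dyadic steps.

For consecutive scales $\sigma>\sigma'\ge\sigma/2$, write $[f_{\sigma'}-f_\sigma]$ as the difference of $[f_{\sigma'}-f_\sigma+C\chi_\sigma]$ and $[C\chi_\sigma]$. By (1), both lie in $[0,R]$ with $R=C'n$. By (8), outside an event of negligible probability they lie in $[0,\eta R]$, where $\eta=\max(\sigma,n^{-1/2})^{1/2}$. Apply Lemma 6 to each, with $\theta$ and $-\theta$ respectively, and let $\Omega_1$ be the product of all the resulting polynomials. The first and third assertions of (11) follow.

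The Chebyshev recurrence gives $\|T_k(F)\|_\otimes\le(1+2\|F\|_\otimes)^k$. Together with (6), this yields
$$\ln\|\Omega_1\|_\otimes\le Cn\sum_\sigma\max(\sigma,n^{-1/2})^{1/4}\ln\frac2\sigma\le Cn\theta^{20}+Cn^{7/8}\ln^2n\le Cn\theta^3.$$

*The middle term.* Let $F=[f_{\sigma_1}-f_s]$ and $\Omega_2=\sum_{k<D}(i\theta F)^k/k!$, where $D=\lceil C_1(n\theta^2s+\ln n)\rceil$. By (7),
$$\mathbb E|e^{i\theta F}-\Omega_2|\le\mathbb E\frac{|\theta F|^D}{D!}\le e^{-D}\,\mathbb Ee^{e\theta|F|}\le Ce^{-D+Cn\theta^2s}.$$
Choose $C_1$ so that this remains $O(n^{-3})$ after multiplication by the bound $n^C$ in (11). By (6), $\|F\|_\otimes\le Cn\theta^{-50}$. Hence
$$\ln\|\Omega_2\|_\otimes\le D\ln(Cn\theta^{-49}/D)\le Cn\theta^2s\ln(1/\theta)+C\ln^2n.$$

Replace the last exponential by $\Omega_1$, and then the middle one by $\Omega_2$. By (3) and Lemma 4,
$$|\varphi(\theta)|\le Cn^{-3}+C\exp\Big(-n\theta^2\big(c-C\theta-C\theta^{1/15}\ln\tfrac1\theta\big)+C\ln^2n\Big).$$
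For $\theta\le\theta_0$ with $\theta_0$ small, the inner bracket is at least $c/2$. Since $n\theta^2\ge n^{\varepsilon/4}$, Proposition 1 follows. ∎

## 4 The Theoretical Distribution

In this section we prove Proposition 2. Let $|\theta|\le n^{-1/2+\varepsilon/8}$, and put
$$s=n^{-\varepsilon},\qquad\sigma=s^8,\qquad\lambda=n^{-1/2+\varepsilon/4}.$$
We use two concentration inequalities [17, Chapters 6 and 15].

- **(C1)** Suppose the squared changes of $F$ under the $n$ single bit flips always sum to at most $B$. Then $\ln\mathbb Ee^{u(F-\mathbb EF)}\le Cu^2B$ for real $u$.
- **(C2)** For independent inputs and $k\ge2$, $\|F-\mathbb EF\|_k\le C_k\|(\sum_l(F-F_l')^2)^{1/2}\|_k$, where $F_l'$ is obtained by resampling input $l$.

### 4.1 The removal of the sharp edge

Put $G=e^{i\theta[f_s]}$, $r=e^{i\theta(f_\delta-f_s)}-1$ and $\tilde r=r^\sigma$. Then $e^{i\theta[f_\delta]}=G\prod_{j\in\mathcal J}(1+r(Z_j))$. We show that
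$$\varphi(\theta)=\mathbb E\,G\prod_{j\in\mathcal J}\big(1+\tilde r(Z_j)\big)+O(n^{-3}). \tag{12}$$
By (1) and the identity $(f_\delta-f_s)^\sigma=f_\sigma-f_s$,
$$r=i\theta(f_\delta-f_s)+O(\theta^2\chi_s),\qquad\tilde r=i\theta(f_\sigma-f_s)+O(\theta^2\chi_s). \tag{13}$$

*Truncation.* We truncate the products using a bound for elementary symmetric polynomials (compare [18]). Let $h\in\{r,\tilde r\}$, let $e_k$ be the $k$-th elementary symmetric polynomial in the $h(Z_j)$, and put $\Lambda=n^{\varepsilon/8}$. Cauchy's estimate and $|1+z|\le e^{\operatorname{Re}z+|z|^2/2}$ give
$$\sum_{k\ge K}|e_k|\le2\Lambda^{-K}\exp\big(\Lambda|[h]|+\Lambda^2[|h|^2]/2\big).$$
By (13), the exponent is at most $\lambda|[f_{\sigma'}-f_s]|+C\lambda^2[\chi_s]$, with $\sigma'\in\{\delta,\sigma\}$.

The exponential has bounded expectation. For the first summand, use (7) and $n\lambda^2s\le1$. For the second, use (8), $n\lambda^2\sqrt s=1$ and $\lambda^2[\chi_s]\le Cn^{\varepsilon/2}$. Cauchy–Schwarz combines the two. With $K=\lceil24/\varepsilon\rceil$, the terms $k\ge K$ therefore contribute $O(n^{-3})$.

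*The remaining terms.* These are indexed by polynomially many sets $E$ with $|E|<K$. For each, write $\prod_Er(Z_j)-\prod_E\tilde r(Z_j)$ as a Fourier integral in $\xi=(\xi_j)_{j\in E}$. The integrand is bounded and vanishes for $|\xi|<1/\sigma$. The region $|\xi|>n^5$ is negligible, because $|\hat r(\xi_j)|\le C_A(1+\delta|\xi_j|)^{-A}$ for every $A$. In the remaining region, Lemma 1 gives $\sum\sin^2y_l\ge cs^{-16}$. It suffices to show that $\mathbb EGe^{i\langle y,x\rangle}$ is negligible for such $y$.

A flip of bit $l$ changes $[f_s]$ by at most $2|\partial_l[f_s]|+Cs^{-2}$, where $\partial_l=\partial/\partial x_l$. Orthonormality gives $\sum_l|\partial_l[f_s]|^2\le Cns^{-2}$. Thus (C1) holds with $B=Cns^{-4}$.

Expand $G$ in powers of $[f_s]-\mathbb E[f_s]$, keeping degrees below $D=\lceil s^{-6}\rceil$. The remainder has expectation at most $2e^{-D+C\theta^2ns^{-4}}$, which is negligible. The polynomial is an integral of characters $e^{i\langle y',x\rangle}$ with $|y'|\le2D/s$, and its total weight is at most $n^{CD}$. For each of these characters,
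$$\sum_l\sin^2(y_l+y_l')\ge\tfrac12\sum_l\sin^2y_l-|y'|^2\ge cs^{-16}.$$
Since $n^{CD}e^{-cs^{-16}}$ is negligible, (12) follows.

### 4.2 The replacement of bits by Gaussians

By (13), we may write $\ln(1+\tilde r)=i\theta(f_\sigma-f_s)+\theta^2v$. Here $|v|\le C\chi_s$, and the derivatives of $v$ of order $k$ are $O(\sigma^{-k})$. The random variable in (12) is $\exp(i\theta[f_\sigma]+\theta^2[v])$.

Always $|\theta^2[v]|\le Cn^{\varepsilon/4}$. Moreover $|\theta^2[v]|\le1$ except with probability $Ce^{-cn^{1/3}}$. For bits this follows from (8). For standard normal inputs it follows from Hoeffding's inequality, since the $Z_j$ are then independent. In both cases we may replace $e^{\theta^2[v]}$ by $\Psi(\theta^2[v])$ with negligible error, where $\Psi$ is smooth, compactly supported, and equal to $\exp$ on the unit disc.

For $x\in\mathbb R^n$, define
$$H(x)=\theta\Big([f_\sigma]+\frac{tq}2(|x|^2-n)\Big),\qquad\mathcal F=e^{iH}\Psi(\theta^2[v]).$$
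The quadratic term vanishes on bits; this is where Parseval's identity enters. We apply Lindeberg's method to $\mathcal F$. Write $A\lesssim B$ for $A\le Cn^{C'\varepsilon}B$ with $C'$ absolute.

Let $x^0$ have $l$-th coordinate zero, and independent other coordinates, each a sign or a standard normal. Suppose the functions $h_j$ and their derivatives up to order four are $\lesssim1$. Then, at $x^0$ and for each fixed $k$,
$$\Big\|\sum_j\big(h_j(Z_j)-\mathbb Eh_j(g)\big)\Big\|_k\lesssim\sqrt n. \tag{14}$$
Indeed, signs and normals have the same first three moments, so Taylor's formula gives $|\mathbb Eh_j(Z_j)-\mathbb Eh_j(g)|\lesssim1/n$. Resampling coordinate $i$ changes the sum by $\lesssim|\partial_i\sum_jh_j(Z_j)|\,|x_i-x_i'|+|x_i-x_i'|^2$. The squared gradient is $\lesssim n$, and $\max_i|x_i-x_i'|$ has norm $O(\sqrt{\ln n})$ in every fixed $L^k$. Now (C2) gives (14).

We have
$$\partial_l^k[f_\sigma]=(2/n)^{k/2}\sum_j(\partial_{e_{jl}}^kf_\sigma)(Z_j)$$
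for certain unit vectors $e_{jl}$. The Gaussian means of these directional derivatives are zero for odd $k$. Up to negligible errors, they are $-tq$ for $k=2$ and $\frac32q(2t-t^2)=-6\mu$ for $k=4$. To see this, differentiate $\mathbb EI(\sqrt u\,g)=1-e^{-t/u}$ at $u=1$. The heat equation and rotational symmetry identify the first two derivatives as $\mathbb E\partial_e^2I$ and $\frac23\mathbb E\partial_e^4I$, in the sense of distributions.

The mean $-tq$ cancels the second derivative of the quadratic term in $H$, because $2M/n=1+O(\ln^2n/n)$. Hence (14) gives, at $x^0$ and in each fixed $L^k$ norm,
$$\|\partial_l^iH\|_k\lesssim n^{-i/2}\quad(i=1,2,3),\qquad\|\partial_l^4H+12\mu\theta/n\|_k\lesssim n^{-2}.$$
Direct differentiation gives the uniform bounds
$$|\partial_l^5H|\lesssim n^{-2},\qquad|\partial_l^i(\theta^2[v])|\lesssim n^{-i/2}\quad(1\le i\le5).$$
When the $l$-th coordinate is $u$ instead of zero, Taylor's formula gives the same bounds with a fixed polynomial factor in $|u|$. By the chain rule and Hölder's inequality,
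$$\Big|\mathbb E\partial_l^4\mathcal F(x^0)+\frac{12i\mu\theta}n\mathbb E\mathcal F(x^0)\Big|\lesssim n^{-2},\qquad\mathbb E|\partial_l^5\mathcal F|\lesssim n^{-2}(1+|u|)^C.$$

Let $E_l$ be the expectation of $\mathcal F$ when the first $l$ inputs are signs and the others are normal. Expand to fourth order in the input being replaced. The two fourth moments are 1 and 3, and $|\mathbb E\mathcal F(x^0)-E_{l-1}|\lesssim n^{-1/2}$. Therefore
$$|E_l-(1+i\mu\theta/n)E_{l-1}|\lesssim n^{-2}.$$
Iteration gives
$$|E_n-e^{i\theta\mu}E_0|\lesssim n^{-1}. \tag{15}$$

### 4.3 The Gaussian case

For normal inputs, the $Z_j$ are independent standard normal vectors, and the variables $X_j=|Z_j|^2/2$ are exponential. Also
$$\tfrac12(|x|^2-n)=\sum_{j\in\mathcal J}(X_j-1)+R,$$
where $R$ is independent of these vectors, has mean zero, and has variance $O(\ln^2n)$. Removing the cutoff $\Psi$ gives
$$E_0=\big(1+O(\theta^2\ln^2n)\big)\Big(\int h\,(1+\tilde r)\,dz\Big)^M+O(n^{-3}),$$
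where
$$h(z)=(2\pi)^{-1}\exp\big(-|z|^2/2+i\theta f_s(z)+i\theta tq(|z|^2/2-1)\big).$$
We have $|\hat h(\xi)|\le C_A(1+s|\xi|)^{-A}$ for every $A$. The Fourier transform of $r-\tilde r$ is bounded and vanishes for $|\xi|<s^{-8}$. So replacing $\tilde r$ by $r$ changes the integral negligibly.

By (1), the resulting integral is $\psi(\theta)+O(\delta)$. Hence $|E_0-\psi(\theta)^M|\lesssim n^{-1}$. With (12) and (15), this proves Proposition 2. ∎

## 5 Corrections of the DFT Test

We use Esseen's inequality [19, XVI.3]. Let $F$ be a distribution function, and let $F_0$ be a differentiable function of bounded variation with the same limits at $\pm\infty$. If $\hat F$ and $\hat F_0$ are their Fourier–Stieltjes transforms, then
$$\sup|F-F_0|\le C\int_{-T}^T\frac{|\hat F(\theta)-\hat F_0(\theta)|}{|\theta|}\,d\theta+\frac{C\sup|F_0'|}T.$$
In both applications the transforms are $1+O(n|\theta|)$, so $|\theta|\le n^{-3}$ contributes $O(n^{-2})$. For $|\theta|\le n^{-1/2+\varepsilon/8}$, the cumulant expansion gives
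$$e^{-i\theta Mp}\psi(\theta)^M=e^{-M\tau^2\theta^2/2}\Big(1+\frac{M\kappa(i\theta)^3}6+O(n\theta^4+n^2\theta^6)\Big). \tag{16}$$

### 5.1 The variance

*Proof of Theorem 1.* Fix $\varepsilon$ with $C_0\varepsilon<1/4$, and take $Q=Q_0(\varepsilon)$. Then $N_1-N^*$ and $m-M$ are bounded.

Apply Esseen's inequality with $T=\theta_0$ to $N^*$ and the normal law with mean $Mp$ and variance $M\tau^2$. In the range of Proposition 2, (16) bounds the difference of the transforms by
$$C(|\theta|+n|\theta|^3)e^{-cn\theta^2}+Cn^{-3/4}.$$
This range contributes $O(n^{-1/2})$. By Proposition 1, the remaining range contributes $O(n^{-3}\ln n)$. The last term in Esseen's inequality is $O(n^{-1/2})$. Bounded changes of the count and of $M$ cost another $O(n^{-1/2})$.

For the lower bound, the distribution function of $N_1$ is constant between consecutive integers. On such an interval next to $np/2$, the normal distribution function increases by $(1+o(1))/(\tau\sqrt{\pi n})$. The error is at least half of this increase. ∎

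### 5.2 The asymmetry and the discreteness

*Proof of Theorem 2.* Choose $\varepsilon$ with $C_0\varepsilon<\eta$. For large $n$ we have $\ln n\ge Q_0(\varepsilon)$. Apply Esseen's inequality with $T=n$ to $N^*+\zeta-Mp-\mu$, using the comparison transform
$$e^{-V\theta^2/2}\big(1+M\kappa(i\theta)^3/6\big).$$
In the range of Proposition 2, (16) gives a contribution $O(n^{-1+C_0\varepsilon}\ln n)$. Proposition 1 handles the range up to $\theta_0$. Beyond $\theta_0$, the factor $e^{-\theta^2\ln^2n/2}$ supplied by $\zeta$ is negligible. Thus, uniformly in $w$,
$$\mathbb P(W\le w)=\Phi(w)-\frac\gamma6(w^2-1)\Phi'(w)+O(n^{-1+\eta}). \tag{17}$$

We finish with the classical Cornish–Fisher step. By (17), $\mathbb P(|W|>\ln n)=O(n^{-1+\eta})$. Since $\gamma=O(n^{-1/2})$, the map $w\mapsto w-\gamma(w^2-1)/6$ is increasing on $|w|\le\ln n$. On that interval, the right side of (17) equals $\Phi(w-\gamma(w^2-1)/6)+O(n^{-1+\eta})$. This proves the theorem. ∎

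### 5.3 The number of sequences

Suppose that the distribution function of a P-value is within $\Delta$ of the uniform one. Record only its histogram bin and whether it is a success. This record has relative entropy $O(\Delta^2)$ with respect to its ideal law. For $\mathcal N$ independent sequences, Pinsker's inequality shows that the rejection probability of either second-level analysis differs from its ideal value by $O(\Delta\sqrt{\mathcal N})$.

Theorem 1 therefore justifies both analyses for $\mathcal N=o(n)$. Theorem 2 justifies them for $\mathcal N\le n^{2-\eta}$, for any fixed $\eta>0$.

## 6 Conclusion

We obtained two results for the DFT test under the hypothesis of independent fair bits.

1. The normal approximation with variance $n(pq-q^2\ln^2q)/2$ has error of exact order $n^{-1/2}$. For $q=0.05$ this variance is $npq/3.7903\ldots$, the value predicted in [4], and it should replace $npq/4$.
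2. Omitting a few frequencies of small order, adding a little independent noise, and correcting the mean and skewness reduce the error to $O(n^{-1+\eta})$. The corrected P-value is $\operatorname{erfc}(|d^*|/\sqrt2)$. For $q=0.05$, the formulas give $\tau^2\approx0.025064$, $\mu\approx0.0373$ and $\kappa\approx-0.00565$.

The constants in our error bounds have not been evaluated, so they do not certify a particular sample size at $n=10^6$. Odd lengths are not covered. A local limit theorem for $N_1$ would require extending Proposition 1 from $\theta_0$ to $\pi$, which we have not done.
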